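\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
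\newcommand{\eps}{\varepsilon}

\title[Analyticity and tip curvatures of translators]{Analyticity and tip curvatures of noncollapsed translators in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study the space $\cS_{k,m}$ of strictly convex entire translators that are asymptotic to $\R^k\times S^m\times\R$. Choi-Haslhofer-Hershkovits proved that $\cS_{1,1}$, the case of $\R^4$, is an analytic variety on which the tip curvature is analytic. We prove that $\cS_{k,m}$ is an analytic manifold for all $k$ and $m$, and that the tip curvature map is a proper analytic map of degree $\pm1$ onto an explicit convex set of matrices. We show that this map is an analytic diffeomorphism if $k=1$, so in particular in $\R^4$, and for every $k$ once $m$ is large. For all $k$ and $m$, it is a diffeomorphism over an open set that contains the scalar matrices and the small matrices. Consequently, for every $j$, uniformly $j$-convex noncollapsed translators of sufficiently high dimension are determined by their principal curvatures at the tip.
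\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we study convex entire solutions $\phi:\R^n\to\R$ of the translator equation
\begin{equation}\label{eq_translator}
\mathrm{div}\left(\frac{D\phi}{\sqrt{1+|D\phi|^2}}\right)=\frac{1}{\sqrt{1+|D\phi|^2}}.
\end{equation}
The graph $M\subset\R^{n+1}$ of such a solution generates the mean curvature flow $M_t=M+te_{n+1}$. Up to rigid motion and scaling, these graphs are exactly the noncollapsed translators \cite{BLL,BN}, so they include the translating singularity models of mean-convex flows \cite{White,HK1}.

Wang \cite{Wang} showed that for $n=2$ the rotationally symmetric bowl is the only solution, and that there are others for $n\geq3$. Hoffman-Ilmanen-Martin-White \cite{HIMW} constructed graphical translators with prescribed principal curvatures at the tip, which are entire if the largest of these curvatures is repeated. This raises two questions: do the tip curvatures determine the solution, and how regular is the dependence on them?

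In $\R^4$, Choi-Haslhofer-Hershkovits \cite{CHH1} proved that the nontrivial solutions form an arc, along which the smallest tip curvature is monotone. In \cite{CHH2} they proved that this arc is an analytic variety and that the tip curvature is analytic on it, hence injective. Their theorem allows the variety to have singular points and the tip curvature to have critical points. In arbitrary dimension, Bamler-Lai \cite{BL1,BL2} have since classified all ancient asymptotically cylindrical flows (see also \cite{CDZ} for ovals). In particular, they parametrize the noncollapsed translators homeomorphically by a matrix that is read off at infinity. Their theorem does not provide a differentiable structure, and it does not say whether the tip determines the translator.\\

To state our results, let $k,m\geq1$ and $n=k+m+1$, and write points of $\R^n$ as $X=(x,\xi)\in\R^k\times\R^{m+1}$. Let $\cS_{k,m}$ be the space of entire solutions of \eqref{eq_translator} with $D^2\phi>0$, $\phi(0)=0$, $D\phi(0)=0$ and
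\begin{equation}\label{eq_blowdown}
\lim_{h\to\infty}h^{-1/2}(M-he_{n+1})=\R^k\times S^m(\sqrt{2m})\times\R,
\end{equation}
with the topology of locally smooth convergence. Apart from the bowl, every strictly convex entire solution lies in one of these spaces after a rigid motion. The space considered in \cite{CHH2} is $\cS_{1,1}$. Denoting by $\Sym_k$ the symmetric $k\times k$ matrices, we define the \emph{tip curvature map}
\begin{equation}
\kappa:\cS_{k,m}\to\Sym_k,\qquad \kappa(\phi)=D_x^2\phi(0).
\end{equation}
The principal curvatures at the tip are the eigenvalues of $\kappa$, together with $(1-\tr\kappa)/(m+1)$ repeated $m+1$ times. Our first main result is:

\begin{theorem}[analyticity]\label{thm_analytic}
For all $k,m\geq 1$, the space $\cS_{k,m}$ is a real-analytic manifold of dimension $k(k+1)/2$, with local coordinates given by the values of $\phi$ at suitable points. The map $(\phi,X)\mapsto\phi(X)$ is analytic on $\cS_{k,m}\times\R^n$. In particular, $\kappa$ is analytic.
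\end{theorem}

The range of $\kappa$ turns out to be the open convex set
\begin{equation}
\cK_{k,m}=\Big\{K\in\Sym_k\ :\ 0<K<\frac{1-\tr K}{m+1}\,I\Big\}.
\end{equation}
Note that every $K\in\cK_{k,m}$ satisfies $K<I/(m+2)$. Our second main result is:

\begin{theorem}[tip curvature map]\label{thm_tip}
The map $\kappa:\cS_{k,m}\to\cK_{k,m}$ is proper, surjective and of degree $\pm1$, and its critical set is a nowhere dense analytic subset. It restricts to an analytic diffeomorphism $\kappa^{-1}(\cU)\to\cU$, where $\cU\subseteq\cK_{k,m}$ is an open set that contains
\begin{enumerate}[(i)]
\item every scalar matrix in $\cK_{k,m}$, and
\item every $K\in\cK_{k,m}$ with $K<\eps_kI$, where $\eps_k>0$ depends only on $k$.
\end{enumerate}
In particular, $\kappa:\cS_{k,m}\to\cK_{k,m}$ is an analytic diffeomorphism if $k=1$ or if $m\geq1/\eps_k$.
\end{theorem}

Thus, the variety from \cite{CHH2} is a nonsingular curve, and the smallest tip curvature is a global analytic coordinate on it with range $(0,1/3)$. In higher dimensions we obtain:

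\begin{corollary}[uniqueness]\label{cor_unique}
Let $\phi$ and $\phi'$ be convex entire solutions of \eqref{eq_translator} that vanish together with their gradients at the origin, and suppose that $D^2\phi(0)=D^2\phi'(0)$. Let $\kappa_1,\ldots,\kappa_k$ be those eigenvalues of this matrix that are neither zero nor maximal, listed with multiplicity. If they are all equal, or all less than $\eps_k$, then $\phi=\phi'$.
\end{corollary}

For a uniformly $j$-convex translator one has $k\leq j-2$ and $m\geq n-j+1$. Hence, the corollary covers all uniformly $3$-convex noncollapsed translators, and all uniformly $j$-convex ones if $n\geq n_0(j)$.

One would like to know that $\kappa$ is a diffeomorphism for all $k$ and $m$. We do not prove this. For each $k\geq2$ finitely many values of $m$ remain open, starting with $(k,m)=(2,1)$ in $\R^5$. The constant $\eps_k$ comes from a compactness argument and is not explicit.

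\subsection{Estimates for Jacobi fields}
We follow the scheme of \cite{CHH2}, which combines an inner-outer barrier with Gaussian estimates in the style of Angenent-Daskalopoulos-Sesum \cite{ADS1,ADS2}, but we do not use the estimates proved there. The main new ingredient is that a small power $H^\alpha$ of the mean curvature is a strict supersolution of the linearized equation at large heights. Combining it with explicit functions of position gives barriers that hold in all dimensions and need no separate tip gauge. With these barriers we show that the Jacobi operator is surjective between suitable weighted spaces. Since we work with normal graphs, no derivatives are lost, and the ordinary implicit function theorem produces analytic families of translators. By the Bamler-Lai classification and invariance of domain, these families fill out open subsets of $\cS_{k,m}$.

\subsection{Nondegeneracy at the tip}
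A vector in the kernel of $d\kappa$ is a Jacobi field that grows at most quadratically and vanishes to fourth order at the tip. For scalar $\kappa$ we exclude such fields by a nodal domain argument. This is a linear version of the Rado-type arguments in \cite{HIMW,CHH1}, carried out on the complete translator. For small $\kappa$ we divide by a weight of cubic growth and blow up at the maximum of the quotient. The delicate case is $m\to\infty$, where the usual curvature estimates are not uniform. We replace them by the sharp bound $A\leq H/m$.

\section{Notation and preliminaries}

Throughout, $\phi\in\cS_{k,m}$ and $M=\mathrm{graph}(\phi)$. We identify functions on $M$ with functions on $\R^n$, and denote the height by $z$, so that $z=\phi$ on $M$. We set
\begin{equation}
r=|\xi|,\qquad y=x/\sqrt z,\qquad\tau=\log z.
\end{equation}
Our $\tau$ has the opposite sign to the one in \cite{CHH2}. Constants $c>0$ and $C<\infty$ may depend on $\phi$ unless stated otherwise. We fix large constants $\ell$ and $z_0=e^{\tau_0}$, which will be increased finitely many times.

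We use three standard facts. First, $M$ has interior and exterior tangent balls of radius $1/H$ at every point \cite{BLL,BN,HK2}. Second, the flow $M_t$ satisfies $|\nabla^jA|\leq C_{j,n}H^{j+1}$ \cite{HK1}. Third, if the second fundamental form of a convex translator has a kernel at some point, then the translator splits off this kernel, by the strong maximum principle.

We also use the following results. Parts (a), (b), (d) are due to Bamler-Lai, see \cite[Section 1.2]{BL2} and \cite[Section 1.3]{BL1}; our $\sQ$ is their invariant restricted to $\R^k$. Part (c) is the theorem of Du-Zhu \cite[Theorem 1.2]{DZ}, together with the fact that the quadratic mode has the same nullspace as the invariant \cite[Section 7]{BL1}.

\begin{theorem}[classification and asymptotics]\label{thm_BL}\leavevmode
\begin{enumerate}[(a)]
\item A smooth properly embedded translator satisfying \eqref{eq_blowdown}, locally smoothly with multiplicity one, is convex and noncollapsed. Every strictly convex entire solution of \eqref{eq_translator} is, after a rigid motion, the bowl or an element of some $\cS_{k,m}$.
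\item Every $\phi\in\cS_{k,m}$ is $\mathrm O(m+1)$-invariant. There is an $\mathrm O(k)$-equivariant homeomorphism $\sQ$ from $\cS_{k,m}$ onto the positive definite matrices in $\Sym_k$.
\item Writing the level sets of $M$ as $r=\sqrt z\,v(y,\tau)$, we have
\begin{equation}\label{eq_DZ}
\tau\Big(1-\frac{v^2}{2m}\Big)\to\frac{|y|^2-2k}{2}\qquad\text{in }C^\infty_{\mathrm{loc}}(\R^k)\text{ as }\tau\to\infty.
\end{equation}
\item Let $\phi_j\in\cS_{k,m}$, and rescale the associated flows parabolically by factors $\lambda_j$ with $\lambda_j\sQ(\phi_j)\to0$. After arbitrary space-time translations, a subsequence converges to a shrinking cylinder, to $\R^k$ times a bowl, to a plane or to the empty flow. If also $\lambda_j\to0$, then the untranslated flows converge to $\R^k\times S^m(\sqrt{-2mt})\times\R$, smoothly for $t<0$. Finally, if $\phi_j$ converges to $\R^k\times\mathrm{Bowl}_{m+1}$, then $\sQ(\phi_j)\to0$.
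\end{enumerate}
\end{theorem}

By (b), in coordinates that diagonalize $\sQ(\phi)$ the function $\phi$ is even in each $x_i$. We always use such coordinates. We call a function \emph{symmetric} if it is invariant under $\mathrm O(m+1)$ and under $x\mapsto-x$.\\

Let $\nu$ be the upward unit normal and $\nu_x=(\nu_1,\ldots,\nu_k)$. Then $H=\nu_{n+1}=(1+|D\phi|^2)^{-1/2}$. On $M$ we consider the operators
\begin{equation}
\cD=\Delta+\nabla z\cdot\nabla,\qquad\cL=\cD+|A|^2,\qquad Lw=H^{-1}\cL(Hw).
\end{equation}
Here, $\cL$ governs normal variations, and $L$ governs variations of $\phi$. The translator equation gives the standard identities
\begin{equation}\label{eq_identities}
\cD X=0,\quad\cD z=1,\quad\nabla H=-A\nabla z,\quad\cL\nu=0,\quad\cL A=0.
\end{equation}
In particular, $L=\cD+2\nabla\log H\cdot\nabla$ has no zeroth order term, and $L\phi_i=0$ for $\phi_i=\partial_{x_i}\phi$. For a function $F=F(x,z)$ we have
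\begin{equation}\label{eq_D}
\cD F=F_z+(\delta_{ij}-\nu_i\nu_j)F_{ij}-2H\nu_iF_{iz}+(1-H^2)F_{zz},
\end{equation}
and the matrix of second order coefficients lies between $0$ and the identity.

By convexity, $z\leq X\cdot D\phi\leq|X|/H$. On each level set $r$ is maximal at $x=0$. Together with \eqref{eq_blowdown} and the interior tangent balls, this shows that for $z\geq1$ we have
\begin{equation}\label{eq_coarse}
r\leq C\sqrt z,\qquad c\leq\sqrt z\,H\leq C(1+|y|).
\end{equation}

Finally, we introduce H\"older norms. A function $u$ on $M$ induces the function $\tilde u(q,t)=u(q-te_{n+1})$ on the flow, and $(\Delta-\partial_t)\tilde u=\widetilde{\cD u}$. Fix a small $\varrho>0$. For $p\in M$ and $j\in\{0,2\}$, rescale the flow parabolically around $(p,0)$ by the factor $H(p)$, and let $|u|_{j,p}$ be the parabolic $C^{j,1/2}$-norm of $\tilde u$ on the backward parabolic ball of radius $\varrho$. The values of $\tilde u$ are not rescaled. The interior Schauder estimate \cite{Lieberman} reads
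\begin{equation}\label{eq_Schauder}
|u|_{2,p}\leq C\sup_q\big(|u(q)|+H(q)^{-2}|\cL u|_{0,q}\big),
\end{equation}
where $q\in M$ ranges over the points corresponding to the parabolic ball of radius $2\varrho$. By the curvature estimates and \eqref{eq_coarse}, the functions $H$, $1+z$ and $1+z+|x|^2$ change only by a bounded factor on this set.

\section{Barrier estimates}

In this section, we work in the outer region $\cO=\{z\geq z_0,\ |y|\geq\ell\}$.

\subsection{The outer maximum principle}

\begin{lemma}[diameter bound]\label{lem_diam}
For $z\geq z_0$ we have $|y|^2\leq C\tau$. In particular, $|x|\leq z$ for $z\geq z_0$, and $H\to0$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Let $E=z-r^2/2m$. By \eqref{eq_identities} we have
\begin{equation}\label{eq_E}
\cD E=-\frac{|\nu_x|^2+H^2}{m}\leq0.
\end{equation}
Set $\eta=|y|^2/\tau$, $\theta=\eta/(1+\eta)$ and $G=z\log(1+\eta)$. Then
\[
G_z=\log(1+\eta)-\theta-\frac\theta\tau\geq\frac{\theta^2}2-\frac\theta\tau,\qquad D_x^2G\geq-\frac{4\theta}\tau I,
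\]
and $|x||D_xG_z|+z|G_{zz}|\leq C\theta$. Hence, \eqref{eq_D} gives $\cD G\geq\theta(\theta/2-C/\tau)$ in $\cO$, where $C$ depends only on $k$. Since $\theta\geq\frac12\min(1,\ell^2/\tau)$, we get $\cD G\geq0$ in $\cO$ for $\ell$ and $z_0$ large. Similarly, $G'=|x|^4z^{-1/2}$ satisfies
\[
\cD G'\leq\Big(-\frac1{2z}+\frac C{|x|^2}+\frac C{z^2}\Big)G'\leq0\qquad\text{in }\cO.
\]
By \eqref{eq_DZ} we have $G\leq z\ell^2/\tau\leq4E$ on $\cO\cap\{|y|=\ell\}$. Moreover, in $\cO$ we have $G-4E\leq C|x|^2$ and $G'\geq|x|^2\sqrt z$. Thus, for a suitable $C$ and all $\eps>0$, the subsolution $G-4E-C-\eps G'$ is negative on $\partial\cO$ and near infinity, hence in $\cO$. Letting $\eps\to0$, we obtain $G\leq4z+C$. So $\eta$ is bounded, and the remaining assertions follow from this and \eqref{eq_coarse}.
\end{proof}

\begin{lemma}[gradient inequality]\label{lem_grad}
There is $\alpha=\alpha(m)\in(0,\frac1{10})$ such that for $z\geq z_0$ we have
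\begin{equation}\label{eq_grad}
(1+2\alpha)|\nabla H|^2\leq|A|^2H^2.
\end{equation}
Wherever \eqref{eq_grad} holds, every positive function $F=F(x,z)$ satisfies
\begin{align}
|LF-F_z|&\leq C\big(|D^2F|+H|DF|\big),\label{eq_LF}\\
H^{-\alpha}L(H^\alpha F)&\leq F_z-cH^2F+C\big(|D^2F|+|DF|^2/F\big).\label{eq_LHF}
\end{align}
Here, $D$ refers to the variables $(x,z)$, and $c$ and $C$ depend only on $k$ and $m$.
\end{lemma}

\begin{proof}
We first consider $\mathrm{Bowl}_{m+1}$. Its slope $\rho(r)$ solves $\rho'=(1+\rho^2)\mu/r$, where $\mu=r-m\rho>0$. The radial principal curvature is $H\mu/r$, the other ones equal $H\rho/r$, and $|\nabla z|=H\rho$. Hence,
\[
|\nabla H|=\mu H\cdot H\rho/r\leq\mu H|A|.
\]
We claim that $\mu<1$. Indeed, $\rho'>\mu/r$ gives $(r^m\rho)'>r^m$, and thus $\rho>\mu$. At a first radius with $\mu=1$ we would have $\rho>1$ and
\[
\mu'=1-\frac{m(1+\rho^2)}{1+m\rho}<0,
\]
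which is impossible. Since the bowl is asymptotically cylindrical, the scale invariant quantity $|\nabla H|/(H|A|)$ tends to zero at infinity. So its supremum is less than one, and we can fix $\alpha$ such that $(1+3\alpha)|\nabla H|^2\leq|A|^2H^2$ on the bowl.

Now suppose that \eqref{eq_grad} fails at points $p_j\to\infty$, and rescale around $p_j$ by $H(p_j)\to0$. By the curvature estimates, a subsequence converges smoothly near the base point, where the limit has $H=1$. By Theorem \ref{thm_BL}(d), the limit is a cylinder or $\R^k$ times a bowl. This is a contradiction.

By convexity, \eqref{eq_grad} implies $|\nabla\log H|\leq H$, so \eqref{eq_LF} follows from \eqref{eq_D}. Moreover, using $\cL H=0$ and $|A|^2\geq H^2/n$ we compute
\[
LH^\alpha=-\alpha H^\alpha\big(|A|^2-(1+\alpha)|\nabla\log H|^2\big)\leq-2cH^{2+\alpha}.
\]
Together with the product rule and $CH|DF|\leq cH^2F+C'|DF|^2/F$, this yields \eqref{eq_LHF}.
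\end{proof}

In particular, for any fixed $a,i\geq0$ and $j>0$, and for $\ell$ and $z_0$ large enough,
\begin{equation}\label{eq_power}
L\big(H^\alpha|x|^az^{-j}\tau^{-i}\big)\leq\Big(-\frac jz+\frac C{|x|^2}\Big)H^\alpha|x|^az^{-j}\tau^{-i}<0\qquad\text{in }\cO.
\end{equation}
From now on, a \emph{subsolution} is a continuous function with $Lw\geq0$ in the viscosity sense.

\begin{proposition}[outer maximum principle]\label{prop_max}
Let $z_1\geq z_0$, and suppose that $w\leq C(1+z)^{3/2}$.
\begin{enumerate}[(i)]
\item If $w$ is a subsolution in $\cO\cap\{z\geq z_1\}$, and $w\leq0$ on the boundary of this set, then $w\leq0$ in this set.
\item If $w$ is a subsolution on $M$, and $w\leq0$ in $\{|y|\leq\ell,\,z\geq z_1\}$, then $w\leq0$ on $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq_power} and \eqref{eq_coarse}, the function $H^\alpha|x|^6/z$ is a supersolution in $\cO$, and it is at least $cz^{2-\alpha/2}$. Comparing $w$ with arbitrarily small multiples of it proves (i). For (ii), note that $LH^\alpha<0$ for $z\geq z_0$. Hence, (i) gives $w\leq CH^\alpha$ for $z\geq z_1$. Since $H\to0$ at infinity, the assertion follows from the maximum principle on the compact sets $\{z\leq h\}$.
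\end{proof}

We next consider the central region $\cC=\{z\geq z_0,\ |y|\leq\tau^{1/4}\}$. We write $O^*(\tau^{-a})$ for a quantity that is bounded in $\cC$ by $C(1+|y|)^C\tau^{-a}$.

\begin{lemma}[central region]\label{lem_central}
The profile function $v$ is defined for $\tau\geq\tau_0$ and $|y|\leq\tau^{1/4}$. In $\cC$, the functions $r$ and $H^{-1}$ are comparable to $\sqrt z$, we have $|\nu_x|\leq C\tau^{-1/2}$, and
\begin{gather*}
|\nu_x|+|v-\sqrt{2m}|+|D_yv|+|D_y^2v|=O^*(\tau^{-1}),\\
z|A|^2=m/v^2+O^*(\tau^{-2}).
\end{gather*}
\end{lemma}

\begin{proof}
For $|y|\leq\ell$ we have $|\phi_i|=|\nu_i|/H\leq C\sqrt z/\tau$ by \eqref{eq_DZ}. In $\cO$ we use Proposition \ref{prop_max} (outer maximum principle) to compare $\pm\phi_i$ with a multiple of the supersolution $H^\alpha|x|^{3/2}z^{\alpha/2-1/4}\tau^{-1}$. Together with \eqref{eq_coarse}, this gives
\begin{equation}\label{eq_phix}
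|D_x\phi|\leq C\sqrt z\,(1+|y|^2)/\tau\qquad\text{for }z\geq z_0.
\end{equation}
Hence, in $\cC$ we have $r\phi_r\geq z-x\cdot D_x\phi\geq z/2$. Since $r$ and $\phi_r\leq H^{-1}$ are at most $C\sqrt z$, all three quantities are comparable to $\sqrt z$. In particular, $r$ does not vanish in $\cC$, so $v$ is defined as claimed.

Next, since $\cL\nu_x=0$, the estimates \eqref{eq_phix} and \eqref{eq_Schauder} yield
\[
|\nu_x|+\sqrt z\,|\nabla\nu_x|\leq C(1+|y|^2)/\tau\qquad\text{in }\cC.
\]
Also, $|\nabla H|\leq C/z$ in $\cC$. We have $D_yv=-\nu_x/\nu_r$, where $\nu_r^2=1-|\nu_x|^2-H^2$, and $v(0,\tau)=\sqrt{2m}+O(\tau^{-1})$. This gives the bounds for $v$. Finally, $m$ of the principal curvatures equal $|\nu_r|/r$, and the others are at most $C(|\nabla\nu_x|+|\nabla H|)$. This gives the formula for $|A|^2$.
\end{proof}

\subsection{The sharp supersolution}
We work with the weights
\begin{equation}
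s^2=\frac{1+z+|x|^2}{\log^2(2+z)},\qquad\omega=s^2H^2.
\end{equation}
By \eqref{eq_coarse} and Lemma \ref{lem_diam} (diameter bound) we have
\begin{equation}\label{eq_omega}
c\log^{-2}(2+z)\leq\omega\leq C,\qquad s^2\leq C(1+z).
\end{equation}
Moreover, $\omega=O^*(\tau^{-2})$ in $\cC$.

\begin{proposition}[sharp supersolution]\label{prop_barrier}
In $\cO$ there is a function $b$ with
\[
cs^2\leq b\leq Cs^2,\qquad Lb\leq-c(\omega^2+\tau^{-2}).
\]
\end{proposition}

\begin{proof}
Let $s_0=|x|/\tau$, which is comparable to $s$ in $\cO$, and set
\[
b=s_0^2+H^\alpha s_0^{2+\alpha}-|y|^{-1/2}s_0^2.
\]
The two-sided bound follows from \eqref{eq_omega}. Each of the functions $s_0^2$, $s_0^{2+\alpha}$ and $|y|^{-1/2}s_0^2=|x|^{3/2}z^{1/4}\tau^{-2}$ satisfies $|x||DF|+|x|^2|D^2F|\leq CF$. The first two are decreasing in $z$, and the $z$-derivative of the third is at least $\frac15|y|^{3/2}\tau^{-2}$. Hence, Lemma \ref{lem_grad} (gradient inequality) yields
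\[
Lb\leq-c\,\omega^{1+\alpha/2}-\tfrac15|y|^{3/2}\tau^{-2}+C\tau^{-2}+C\omega^{1/2}\tau^{-1},
\]
with constants that do not change when $\ell$ is increased. It remains to absorb the last two terms. If $|y|\leq\tau^{1/4}$, then $\omega^{1/2}\tau^{-1}\leq C|y|\tau^{-2}$ by Lemma \ref{lem_central} (central region). If $|y|\geq\tau^{1/4}$, then $|y|^{3/2}\tau^{-2}\geq\tau^{-2+3/8}$, while Young's inequality gives
\[
C\omega^{1/2}\tau^{-1}\leq\tfrac c2\,\omega^{1+\alpha/2}+C\tau^{-2+\alpha}.
\]
In both cases, for $\ell$ and $z_0$ large we get $Lb\leq-\frac c2\omega^{1+\alpha/2}-\frac1{10}|y|^{3/2}\tau^{-2}$. Since $\omega$ is bounded, this proves the proposition.
\end{proof}

\section{Energy estimates}

In this section, we regard symmetric functions on $\cC$ as functions of $(x,z)$ or of $(y,\tau)$. Let $\fH$ be the space of even functions in $L^2(\R^k,e^{-|y|^2/4}dy)$, and let
\[
\fL=\Delta_y-\tfrac12y\cdot D_y+1.
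\]
On $\fH$, this operator has eigenvalue $1$ on the constants and eigenvalue $0$ on the polynomials
\[
P_\beta=y^\top\beta y-2\tr\beta\qquad(\beta\in\Sym_k).
\]
All other eigenvalues are at most $-1$. We denote by $\fp_0$ the projection onto the kernel. If $g:[\tau_0,\infty)\to\fH$ satisfies $\|g\|_\fH\leq N$ and $\|(\partial_\tau+\fL)g\|_\fH\leq N\tau^{-a}$, then
\begin{equation}\label{eq_Duhamel}
\|g-\fp_0g\|_\fH\leq CN\tau^{-a}.
\end{equation}
This follows from Duhamel's formula, integrating the constant mode from $\tau_0$ and the negative modes from $+\infty$.

Fix a smooth cutoff function $\chi$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Given $\bar g(y,\tau)$, we set $\hat g=\chi(|y|\tau^{-1/4})\bar g$. In what follows, all terms caused by this cutoff are polynomially bounded and supported in $\{|y|\geq\tau^{1/4}/2\}$, so their $\fH$-norm decays faster than any power of $\tau$.

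\begin{lemma}[parabolic form]\label{lem_parabolic}
If $u$ is symmetric, then at every $p\in\cC$ we have
\[
\big|\cD u-u_z-(\delta_{ij}-\nu_i\nu_j)u_{ij}\big|\leq Cz^{-9/8}|u|_{2,p}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem_central} (central region), near $(p,0)$ the flow is a graph over the $(x,z)$-variables with uniformly bounded geometry at scale $\sqrt z$. In these coordinates $\tilde u=u(x,z-t)$, so $u_z$ is a time derivative. Normalizing $|u|_{2,p}=1$, we thus have $|u_z|+|u_{iz}|\leq Cz^{-1}$, and the spatial $C^{1/2}$-seminorm of $u_{zz}$ is at most $Cz^{-5/4}$. Taking a difference quotient of $u_z$ with step $z^{1/4}$, we get $|u_{zz}|\leq Cz^{-5/4}+Cz^{-9/8}$. The assertion now follows from \eqref{eq_D}.
\end{proof}

\begin{lemma}[refined asymptotics]\label{lem_refined}
The function $\bar E=E/z=1-v^2/2m$ satisfies
\[
\Big\|\hat E-\frac1{2\tau}P_I\Big\|_\fH\leq C\tau^{-3/2}.
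\]
\end{lemma}

Much finer expansions are proved in \cite{BL1}. We include a short proof of the form that we need.

\begin{proof}
By Lemma \ref{lem_central} (central region), $\bar E$ and its first two $y$-derivatives are $O^*(\tau^{-1})$, and $|\nu_x|^2/m=\frac12|D_y\bar E|^2+O^*(\tau^{-3})$. Since $|E|_{2,p}\leq Cz$, Lemma \ref{lem_parabolic} (parabolic form) and \eqref{eq_E} give
\[
(\partial_\tau+\fL)\hat E=-\tfrac12|D_y\hat E|^2+O(\tau^{-3})\qquad\text{in }\fH.
\]
Write $\hat E=\frac12P_{a(\tau)}+R$ with $\fp_0R=0$. Then $\|R\|_\fH\leq C\tau^{-2}$ by \eqref{eq_Duhamel}, and $\tau a\to I$ by \eqref{eq_DZ} and dominated convergence. We have
\[
|D_y\hat E|^2=y^\top a^2y+(2ay+D_yR)\cdot D_yR.
\]
Pair the last term with a quadratic polynomial, and integrate by parts to remove the derivative from its second factor. Since $2ay+D_yR$ and its derivative are bounded by $C(1+|y|)^C\tau^{-1}$, the result is $O(\tau^{-3})$. Hence, $a'=-a^2+O(\tau^{-3})$, so $(a^{-1})'=I+O(\tau^{-1})$. This yields $a=\tau^{-1}I+O(\tau^{-2}\log\tau)$, and proves the lemma.
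\end{proof}

For symmetric functions we now define the norms
\[
\|u\|_\X=\sup_p\frac{|u|_{2,p}}{s^2H},\qquad\|f\|_\Y=\sup_p\frac{|f|_{0,p}}{\omega^2H},\qquad\|f\|_*=\sup_p\frac{|f|_{0,p}}{(\omega^2+\log^{-3}(2+z))H},
\]
where the weights are evaluated at $p$. We denote by $\X$ and $\Y$ the Banach spaces defined by the first two norms. By \eqref{eq_Schauder} and \eqref{eq_omega} we have
\begin{equation}\label{eq_globalSchauder}
\|u\|_\X\leq C\Big(\sup_M\frac{|u|}{s^2H}+\|\cL u\|_*\Big).
\end{equation}
Given $u$ and $f=\cL u$, set $\bar u=z^{-1/2}u$ and $\bar f=z^{1/2}f$, and define matrices $\beta(\tau)$ and $\gamma(\tau)$ by
\[
\tau^2\fp_0\hat u=P_{\beta(\tau)},\qquad\tau^2\fp_0\hat f=P_{\gamma(\tau)}.
\]

\begin{proposition}[neutral mode]\label{prop_neutral}
If $N=\|u\|_\X+\|f\|_*$ is finite, then
\[
\|\tau^2\hat u-P_{\beta(\tau)}\|_\fH\leq CN\tau^{-1},\qquad|\beta'-\gamma|\leq CN\tau^{-3/2}.
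\]
\end{proposition}

\begin{proof}
We may assume $N=1$. Then $\bar u$ and its first two $y$-derivatives are $O^*(\tau^{-2})$, and $\bar f=O^*(\tau^{-3})$. By Lemma \ref{lem_central} (central region) we have $z|A|^2=\frac12+\frac12\bar E+O^*(\tau^{-2})$. Hence, Lemma \ref{lem_parabolic} (parabolic form) gives
\begin{equation}\label{eq_uhat}
(\partial_\tau+\fL)\hat u=\hat f-\tfrac12\hat E\hat u+O(\tau^{-4})\qquad\text{in }\fH.
\end{equation}
The right hand side is $O(\tau^{-3})$, so the first estimate follows from \eqref{eq_Duhamel}.

Next, we have $\fp_0(P_IP_\beta)=8P_\beta$. Indeed, by linearity and rotational invariance this reduces to the Hermite expansion $(y_1^2-2)^2=(y_1^4-12y_1^2+12)+8(y_1^2-2)+8$. Together with the first estimate and Lemma \ref{lem_refined} (refined asymptotics), this yields
\[
\fp_0(\hat E\hat u)=4\tau^{-3}P_\beta+O(\tau^{-7/2}).
\]
Projecting \eqref{eq_uhat}, we obtain $(\tau^{-2}\beta)'=\tau^{-2}\gamma-2\tau^{-3}\beta+O(\tau^{-7/2})$, which is the second estimate.
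\end{proof}

\section{Fredholm theory}

We call $u\in\X$ \emph{admissible} if $\|\cL u\|_*<\infty$ and $\gamma$ is integrable. For such $u$, Proposition \ref{prop_neutral} (neutral mode) shows that $\beta_u=\lim_{\tau\to\infty}\beta(\tau)$ exists, and that
\begin{equation}\label{eq_expansion}
\Big\|\tau^2\hat u-P_{\beta_u}+\int_\tau^\infty P_{\gamma(\sigma)}\,d\sigma\Big\|_\fH\leq C\big(\|u\|_\X+\|\cL u\|_*\big)\tau^{-1/2}.
\end{equation}
If $u\in\X$ and $\cL u\in\Y$, then $|\gamma|\leq C\tau^{-2}\|\cL u\|_\Y$, so $u$ is admissible. We abbreviate
\[
\Gamma(u)=\|\cL u\|_*+\int_{\tau_0}^\infty|\gamma|\,d\tau+|\beta_u|.
\]

\begin{proposition}[a priori estimate]\label{prop_apriori}
There is $z_1<\infty$ such that every admissible $u$ satisfies
\[
\|u\|_\X\leq C\Big(\Gamma(u)+\sup_{\{z\leq z_1\}}|u|\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq_expansion} we have $\|\tau^2\hat u\|_\fH\leq C\Gamma(u)+C\tau^{-1/2}\|u\|_\X$. On $\{|y|\leq\ell+1\}$, the function $\tau^2\bar u(\cdot,\tau)$ has Lipschitz constant at most $C\|u\|_\X$. By interpolation, for every $\eps>0$ there are $z_1$ and $C_\eps$ such that
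\[
|u|/H\leq\big(\eps\|u\|_\X+C_\eps\Gamma(u)\big)s^2\qquad\text{in }\{|y|\leq\ell,\ z\geq z_1\}.
\]
In $\cO$ we have $|L(u/H)|\leq\Gamma(u)(\omega^2+\tau^{-3})$. Hence, Proposition \ref{prop_barrier} (sharp supersolution) and Proposition \ref{prop_max} (outer maximum principle) give
\[
|u|/H\leq C\big(\eps\|u\|_\X+C_\eps\Gamma(u)\big)b+\sup_{\{z=z_1\}}|u|/H\qquad\text{in }\cO\cap\{z\geq z_1\},
\]
where $C$ is independent of $\eps$. We insert both bounds into \eqref{eq_globalSchauder}, and fix $\eps$ small enough to absorb $\|u\|_\X$.
\end{proof}

\begin{theorem}[surjectivity]\label{thm_linear}
The space $\cJ=\{u\in\X:\cL u=0,\ u(0)=0\}$ is finite-dimensional, and $u\mapsto\beta_u$ maps it onto $\Sym_k$. Moreover, there is a bounded linear map $\cG:\Y\to\X$ with $\cL\cG f=f$ and $(\cG f)(0)=0$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_apriori} (a priori estimate) and the Arzel\`a-Ascoli theorem, the kernel of $\cL$ in $\X$ is finite-dimensional. Let $\cN$ be its subspace defined by $\beta_u=0$, and note that $H\in\cN$. We write $u\perp\cN$ for orthogonality in $L^2(\{z\leq z_1\})$. We claim that
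\begin{equation}\label{eq_perp}
\|u\|_\X\leq C\Gamma(u)\qquad\text{for all admissible }u\perp\cN.
\end{equation}
Otherwise, there are $u_j\perp\cN$ with $\|u_j\|_\X=1$ and $\Gamma(u_j)\to0$. A subsequence converges locally to a limit, which lies in $\cN$ by \eqref{eq_expansion}. The limit is also orthogonal to $\cN$, so it vanishes on $\{z\leq z_1\}$. This contradicts the a priori estimate.

Next, we solve $\cL u=f$ for $f\in\Y$ supported in $\{z\leq z_2\}$, where $z_2\geq z_0$. Let $w_h$ be the solution of $Lw_h=f/H$ in $\{z\leq h\}$ with zero boundary values. It is symmetric by uniqueness. Since $LH^\alpha<0$ for $z\geq z_2$, we have
\[
|w_h|\leq CH^\alpha\sup_{\{z\leq z_2\}}|w_h|.
\]
The supremum stays bounded as $h\to\infty$. Indeed, otherwise we could normalize and obtain a nonzero solution of $Lw=0$ that tends to zero at infinity. So a subsequence converges to a bounded solution $w$. Then $u=Hw$ lies in $\X$ by \eqref{eq_globalSchauder}, and satisfies $\cL u=f$ and $\beta_u=0$. Subtracting an element of $\cN$, we arrange that $u\perp\cN$.

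For general $f\in\Y$, we apply this to $f_j=\chi(z/j)f$, noting that $\|f_j\|_\Y\leq C\|f\|_\Y$. By \eqref{eq_perp} and \eqref{eq_expansion}, the solutions subconverge to some $u\perp\cN$ with $\cL u=f$, $\beta_u=0$ and $\|u\|_\X\leq C\|f\|_\Y$. By \eqref{eq_perp} such a solution is unique, hence linear in $f$. We set $\cG f=u-u(0)H$.

Finally, let $\beta_0\in\Sym_k$. By density, there is an even $\varphi\in C_c^\infty(\R^k)$ with $\fp_0\varphi=P_{\beta_0}$. Choose $\zeta\in C_c^\infty((1,2))$ with $\int\zeta(\sigma)\sigma^{-1}d\sigma=1$, and for large $j$ consider the compactly supported functions
\[
f_j=-z^{-1/2}\tau^{-3}\zeta(\tau/j)\varphi(y).
\]
Then $\|f_j\|_*\leq C$ and $\gamma_j=-\tau^{-1}\zeta(\tau/j)\beta_0$. By \eqref{eq_perp}, the solutions $u_j\perp\cN$ constructed above are bounded in $\X$. By \eqref{eq_expansion} they satisfy $\|\tau^2\hat u_j-P_{\beta_0}\|_\fH\leq C\tau^{-1/2}$ for $\tau\leq j$. Thus, a subsequential limit $u\in\X$ satisfies $\cL u=0$ and $\beta_u=\beta_0$, and $u-u(0)H$ is the desired element of $\cJ$.
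\end{proof}

\section{Nonlinear theory}

In this section, we prove Theorem \ref{thm_analytic} (analyticity) and identify the tangent space.

By \eqref{eq_omega}, every $u\in\X$ satisfies $H|u|_{2,p}\leq\omega\|u\|_\X\leq C\|u\|_\X$. Hence, if $\|u\|_\X$ is small, then by noncollapsing and \eqref{eq_coarse} the normal graph $M_u=\{p+u(p)\nu(p)\}$ is properly embedded and determines $u$. Let $\nu_u$ and $H_u$ be its normal and mean curvature. Then $M_u$ is a translator if and only if
\[
\Theta[u]:=\frac{H_u-\langle\nu_u,e_{n+1}\rangle}{\langle\nu_u,\nu\rangle}=0.
\]

\begin{lemma}[quadratic error]\label{lem_quadratic}
The map $\cQ[u]=\Theta[u]-\cL u$ extends to a holomorphic map from a ball around $0$ in the complexification of $\X$ to the complexification of $\Y$, and $\|\cQ[u]\|_\Y\leq C\|u\|_\X^2$.
\end{lemma}

\begin{proof}
We have $\nu_u/\langle\nu_u,\nu\rangle=\nu-(I-uA)^{-1}\nabla u$. Using $A\nabla z=-\nabla H$, we get
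\[
\Theta[u]=\frac{H_u}{\langle\nu_u,\nu\rangle}-H+\nabla z\cdot\nabla u-u\,\big\langle(I-uA)^{-1}\nabla u,\nabla H\big\rangle.
\]
The only term that does not scale like a curvature is $\nabla z\cdot\nabla u$, and this term is linear. The linearization of $H_u$ is $\Delta u+|A|^2u$. Hence,
\[
\cQ[u]=H\,q\big(Hu,\nabla u,H^{-1}\nabla^2u;\ H^{-1}A,H^{-2}\nabla A\big),
\]
where $q$ is a universal analytic function that vanishes to second order in its first three arguments. The last two arguments have uniformly bounded H\"older norms. Since H\"older spaces are Banach algebras, the power series of $\cQ$ converges for small complex $u$, and
\[
|\cQ[u]|_{0,p}\leq CH\big(H|u|_{2,p}\big)^2\leq C\omega^2H\|u\|_\X^2.
\]
In the same way, the term of degree $j\geq2$ has $\Y$-norm at most $(C\|u\|_\X)^j$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_analytic}]
By Theorem \ref{thm_linear} (surjectivity), Lemma \ref{lem_quadratic} (quadratic error) and the inverse function theorem, for small $\psi\in\cJ\otimes\mathbb C$ the equation
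\[
u+\cG\cQ[u]=\psi
\]
has a unique small solution $u_\psi$. It is holomorphic in $\psi$, real for real $\psi$, and satisfies $u_\psi=\psi+O(\|\psi\|^2)$ and $u_\psi(0)=0$. Applying $\cL$ gives $\Theta[u_\psi]=0$.

The function $(p,\psi)\mapsto u_\psi(p)$ is jointly analytic. Indeed, it is harmonic in $\psi$, so it solves $\Theta[u]+\Delta_\psi u=0$. This is an analytic elliptic system for its real and imaginary parts, since $M$ is analytic and $u$ is small. So Morrey's theorem \cite{Morrey} applies.

Now let $\psi$ be real and $u=u_\psi$. For fixed $R$ and large $h$, the part of $M_u$ in $B(he_{n+1},R\sqrt h)$ is a graph over points of $M$ in $B(he_{n+1},(R+1)\sqrt h)$. There we have $\omega=O(\log^{-2}h)$. Hence, $M_u$ satisfies \eqref{eq_blowdown}. By Theorem \ref{thm_BL}(a) it is convex and noncollapsed, and thus the graph of an entire function $\phi_\psi$. By symmetry and $u(0)=0$, its tip is the origin. For small $\psi$ it is strictly convex at the tip, hence everywhere. So $\phi_\psi\in\cS_{k,m}$. By the analytic inverse function theorem, $\phi_\psi(X)$ is jointly analytic in $(\psi,X)$. Its derivative at $\psi=0$ is $\psi\mapsto\psi/H$.

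We have thus found a continuous injection from a ball in $\cJ$ into $\cS_{k,m}$. By Theorem \ref{thm_BL}(b), the target is a topological manifold of dimension $d=k(k+1)/2$. By Theorem \ref{thm_linear} (surjectivity), $\dim\cJ\geq d$. Invariance of domain now shows that $\dim\cJ=d$, and that $\psi\mapsto\phi_\psi$ is a homeomorphism onto a neighborhood of $\phi$.

Finally, choose points $X_1,\ldots,X_d$ such that evaluation at these points is an isomorphism from $\cJ$ to $\R^d$. After shrinking the ball, $\psi\mapsto(\phi_\psi(X_1),\ldots,\phi_\psi(X_d))$ is an analytic diffeomorphism onto an open set. Since point evaluations are analytic in each of our parametrizations, the transition maps are analytic. This proves the theorem.
\end{proof}

The equality $\dim\cJ=d$ and \eqref{eq_globalSchauder} also give:

\begin{corollary}[tangent space]\label{cor_tangent}
The space $T_\phi\cS_{k,m}$ consists of the symmetric solutions of $Lw=0$ with $w(0)=0$ and $|w|\leq Cs^2$. The map $w\mapsto\beta_{Hw}$ is an isomorphism onto $\Sym_k$, which is equivariant under the symmetries of $\phi$, and
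\begin{equation}\label{eq_C2}
\tau^2z^{-1/2}Hw\to P_{\beta_{Hw}}\qquad\text{in }C^2_{\mathrm{loc}}(\R^k)\text{ as }\tau\to\infty.
\end{equation}
\end{corollary}

Here, \eqref{eq_C2} follows from \eqref{eq_expansion} and the uniform $C^{2,1/2}$-bounds.

\section{The tip curvature map}

The differential of $\kappa$ is $d\kappa_\phi(w)=D_x^2w(0)$. At the origin, $Lw=0$ reads $\Delta w=0$. Since tangent vectors are symmetric, it follows that
\begin{equation}\label{eq_fourth}
d\kappa_\phi(w)=0\quad\Longrightarrow\quad w=O(|X|^4)\ \text{ as }X\to0.
\end{equation}

\subsection{Pinching and properness}

\begin{lemma}[odd Jacobi fields]\label{lem_odd}
Let $a,b$ be two distinct coordinate functions on $\R^n$. Suppose that $Lw=0$, that $|w|\leq C(1+z)^{3/2}$, and that $w$ is odd in $a$ and in $b$. If $abw>0$ in $\{|y|\leq\ell,\ z\geq z_1,\ ab\neq0\}$ for some $z_1$, then $abw\geq0$ everywhere and $\partial_a\partial_bw(0)>0$.
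\end{lemma}

\begin{proof}
The first assertion follows by applying Proposition \ref{prop_max} (outer maximum principle) to the subsolution $\max(-w,0)1_{\{a>0,\,b>0\}}$. Since $w$ is analytic and nonzero, its Taylor series at the origin has a leading term $P$. This is a homogeneous harmonic polynomial with $abP\geq0$. Hence, $P$ is not orthogonal to $ab$ on the unit sphere. So it has degree two, and by oddness it is a positive multiple of $ab$.
\end{proof}

\begin{proposition}[pinching]\label{prop_pinching}
Every $\phi\in\cS_{k,m}$ satisfies $\kappa(\phi)\in\cK_{k,m}$ and
\begin{equation}\label{eq_pinching}
A\leq\frac Hm,\qquad0\leq\frac{\phi_i}{x_i}\leq\frac{\phi_r}r,\qquad1-\frac{k+1}m\leq\frac{m\phi_r}r\leq1,\qquad|\nabla z|^2\leq\frac{2z}m.
\end{equation}
\end{proposition}

\begin{proof}
Since $\cL A=0$ and $\cL H=0$, the largest eigenvalue of $A/H$ is a bounded subsolution. In $\{|y|\leq\ell\}$ it tends to $1/m$ as $z\to\infty$. So the first inequality follows from Proposition \ref{prop_max} (outer maximum principle). It implies the third one, because $m$ of the principal curvatures equal $H\phi_r/r$, and the other $k+1$ lie in $[0,H/m]$.

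Next, $\nabla H=-A\nabla z$ gives $dH/dz\geq-H/m$ along the gradient lines of $z$, all of which emanate from the tip. Hence, $H\geq e^{-z/m}$, and $|\nabla z|^2=1-H^2\leq2z/m$.

Finally, consider the Jacobi field generated by a rotation,
\[
w=x_i\phi_{\xi_1}-\xi_1\phi_i=x_i\xi_1\Big(\frac{\phi_r}r-\frac{\phi_i}{x_i}\Big).
\]
It satisfies $|w|\leq C(1+z)^{3/2}$. In $\{|y|\leq\ell\}$ the bracket equals $\frac{\phi_r}r(1+vv_{y_i}/y_i)$, which is positive for large $z$, since $v$ is even in $y_i$ and $D_y^2v\to0$. Lemma \ref{lem_odd} (odd Jacobi fields) now yields the second inequality, as well as $\phi_{ii}(0)<\phi_{\xi_1\xi_1}(0)$. The latter means that $\kappa(\phi)\in\cK_{k,m}$.
\end{proof}

In particular, the factor $\R^{m+1}$ is the eigenspace of the largest eigenvalue of $D^2\phi(0)$.

\begin{corollary}[properness]\label{cor_proper}
The map $\kappa:\cS_{k,m}\to\cK_{k,m}$ is proper. If $\kappa(\phi_j)\to0$, then $\phi_j$ converges to $\R^k\times\mathrm{Bowl}_{m+1}$.
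\end{corollary}

\begin{proof}
Suppose that $\kappa(\phi_j)\to K$. By \eqref{eq_pinching} we have $|D\phi_j|\leq|X|/m$. So a subsequence converges smoothly to an $\mathrm O(m+1)$-invariant convex entire solution $\phi$ with $D_x^2\phi(0)=K$. If $K\in\cK_{k,m}$, then $\phi$ is strictly convex and is not the bowl. Hence, a rotation of it lies in some $\cS_{k',m'}$. Since the top eigenspace of $D^2\phi(0)$ is $\R^{m+1}$, we get $\phi\in\cS_{k,m}$. If $K=0$, then $\phi$ splits off $\R^k$, and the other factor is rotationally symmetric.
\end{proof}

\subsection{Scalar tip curvature}

\begin{proposition}[scalar case]\label{prop_scalar}
If $\kappa(\phi)$ is a scalar matrix, then $\phi$ is $\mathrm O(k)$-invariant and $d\kappa_\phi$ is invertible.
\end{proposition}

\begin{proof}
We first consider a nonzero $w\in T_\phi\cS_{k,m}$ that is odd in $x_i$ and $x_j$, where $i\neq j$. By Corollary \ref{cor_tangent} (tangent space), the limit in \eqref{eq_C2} is $cy_iy_j$ with $c\neq0$. By oddness and $C^2$-convergence, $cx_ix_jw>0$ in $\{|y|\leq\ell,\ x_ix_j\neq0\}$ for large $z$. Hence, Lemma \ref{lem_odd} (odd Jacobi fields) gives
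\begin{equation}\label{eq_offdiag}
w_{ij}(0)\neq0.
\end{equation}
Now, $x_i\phi_j-x_j\phi_i$ is tangent to the $\mathrm O(k)$-orbit of $\phi$, and it is odd in $x_i$ and $x_j$. Its mixed derivative at the origin is $\phi_{jj}(0)-\phi_{ii}(0)=0$. So it vanishes identically, and $\phi$ is $\mathrm O(k)$-invariant.

It follows that the kernel of $d\kappa_\phi$ corresponds to an $\mathrm O(k)$-invariant subspace of $\Sym_k$. For $k\geq2$ the trace-free matrices form a nontrivial irreducible representation, which is not contained in the kernel by \eqref{eq_offdiag}. Thus, for every $k$, it remains to show that $d\kappa_\phi(w)\neq0$ for the tangent vector $w$ with $\beta_{Hw}=I$.

This $w$ is $\mathrm O(k)\times\mathrm O(m+1)$-invariant, so we view it as a function on the closed quadrant with coordinates $(|x|,r)$. By \eqref{eq_C2}, at each large height $z\geq z_1$ it has exactly one zero with $|y|\in[0,\ell]$, and this zero is simple. Hence, $\{w>0\}$ and $\{w<0\}$ each meet $\{|y|\leq\ell,\ z\geq z_1\}$ in an unbounded connected set. Moreover, every component $U$ of $\{w\neq0\}$ meets this region, by Proposition \ref{prop_max} (outer maximum principle) applied to $|w|1_U$. So $\{w>0\}$ and $\{w<0\}$ are both connected and unbounded in the quadrant.

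Suppose that $d\kappa_\phi(w)=0$. By \eqref{eq_fourth}, the leading term of $w$ at the origin is an invariant harmonic polynomial of degree at least four. On the unit sphere it is a function of $|x|^2$ that is orthogonal to $1$ and $|x|^2$, so it changes sign at least twice. Hence, possibly after replacing $w$ by $-w$, there are three rays in the open quadrant along which $w$ has the signs $+,-,+$ near the origin, in angular order. Joining the two outer rays by an arc in $\{w>0\}$, we obtain a Jordan curve through the origin that encloses an initial segment of the middle ray. The connected set $\{w<0\}$ does not meet this curve, so it is bounded. This is a contradiction.
\end{proof}

\subsection{Small tip curvature}

\begin{lemma}[no cubic growth]\label{lem_caloric}
Suppose that $V_z+\Delta_xV=0$ on $\R^k\times(0,\infty)$, that $V$ is even in $x$, and that $|V|\leq Cz^{3/2}e^{|x|^2/(10z)}$. Then $V=0$.
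\end{lemma}

\begin{proof}
The function $y\mapsto V(\sqrt zy,z)$ lies in $\fH$. By the equation, each of its Hermite coefficients of degree $d$ is a constant multiple of $z^{d/2}$. The bound, as $z\to0$ and $z\to\infty$, excludes all $d\neq3$. Evenness excludes $d=3$.
\end{proof}

\begin{proposition}[small case]\label{prop_small}
There is $\eps_k>0$ such that $d\kappa_\phi$ is invertible for all $m\geq1$ and all $\phi\in\cS_{k,m}$ with $\kappa(\phi)<\eps_kI$.
\end{proposition}

\begin{proof}
Otherwise, there are $\phi_j\in\cS_{k,m_j}$ with $\kappa(\phi_j)\to0$, and nonzero $w_j$ in the kernel of $d\kappa_{\phi_j}$. By \eqref{eq_fourth}, \eqref{eq_omega} and \eqref{eq_coarse}, for each fixed $j$ we have
\begin{equation}\label{eq_wj}
w_j=O(z^2)\ \text{ as }z\to0,\qquad w_j=O(z),\ \ Hw_j=O(\sqrt z)\ \text{ as }z\to\infty.
\end{equation}
We pass to subsequences freely, and from now on all constants are independent of $j$.\\

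\emph{Case 1: $m_j=m$ is constant.} By Corollary \ref{cor_proper} (properness), $\phi_j$ converges to $\R^k\times\mathrm{Bowl}_{m+1}$, so $\sQ(\phi_j)\to0$. Since $H\leq1$, the compactness argument in the proof of Lemma \ref{lem_grad} (gradient inequality) now applies at arbitrary points. Hence, for large $j$, the inequalities \eqref{eq_grad} and \eqref{eq_LHF} hold on the whole graph of $\phi_j$. Set $Z=z+Z_0$ and
\[
F=(|x|^2+z)^{3/2}(|x|^2+Z)^{1/4}Z^{\alpha/2-1/4}.
\]
If $|x|^2\geq Z_0Z$, then
\[
\frac{L(H^\alpha F)}{H^\alpha F}\leq-\frac1{5Z}+\frac C{|x|^2}+\frac C{Z^2}<0,
\]
provided we fix the constant $Z_0$ large enough. By \eqref{eq_wj}, the quotient $|w_j|/(H^\alpha F)$ tends to zero at the origin and at infinity. So we can normalize $w_j$ such that $|w_j|\leq H^\alpha F$, with equality at a point $p_j\neq0$. By the maximum principle, $|x|^2<Z_0Z$ at $p_j$. In particular, $p_j$ is bounded if its height is bounded. There are three possibilities.

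Suppose first that $p_j\to0$. Near the origin, $H^\alpha F$ is uniformly comparable to $|X|^3$. Rescaling by $|p_j|^{-1}$, we obtain a nonzero even harmonic function on $\R^n$ that is bounded by $C|X|^3$. Such a function would be a homogeneous cubic polynomial, which is impossible.

Suppose next that $p_j\to p\neq0$. Then we obtain a nonzero symmetric solution of $Lw=0$ on $\R^k\times\mathrm{Bowl}_{m+1}$ with $|w|\leq C|X|^3(1+|X|)^{1/2}$. Here, $L$ commutes with $\partial_{x_i}$, and $z$ is comparable to $r^2$. For $R\geq1$, the cutoff function $\eta=\chi((|x|^2+z)/R^2)$ satisfies $|\nabla\eta|^2+|L\eta|\leq CR^{-2}$. Hence, $\eta^2|D_xw|^2+CR^{-2}w^2$ is a subsolution, and thus
\[
\sup_{\{|x|^2+z\leq R^2/2\}}|D_xw|\leq\frac CR\sup_{\{|x|^2+z\leq R^2\}}|w|.
\]
Applying this four times and letting $R\to\infty$, we get $D_x^4w=0$. So $w=x^\top a(r)x+a_0(r)$. The entries of $a$ are radial solutions on the bowl, hence constant by the maximum principle. They vanish because $w=O(|X|^3)$ at the origin. The same argument then gives $a_0=0$, a contradiction.

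Suppose finally that $h_j=z(p_j)\to\infty$. By Theorem \ref{thm_BL}(d), the flows rescaled by $h_j^{-1/2}$ converge to the shrinking cylinder, on which $\nabla H=0$. The functions $h_j^{-3/2}\tilde w_j$ converge to a symmetric solution of the heat equation on it, which is bounded by $C(|x|^2+|t|)^{7/4}|t|^{-1/4}$. The limit is nonzero, because the space-time points $(p_j-h_je_{n+1},-h_j)$ stay in a compact subset of $\{t=-1\}$ after rescaling. The limit does not depend on the rescaled vertical coordinate $\zeta$, because $\tilde w_j$ depends on $\zeta$ and $t$ only through $h_j^{-1/2}\zeta-t$. Setting $z=-t$, this contradicts Lemma \ref{lem_caloric} (no cubic growth).\\

\emph{Case 2: $m=m_j\to\infty$.} We have no uniform bound for $|\nabla H|/H^2$ in this case, so we work with $u=Hw_j$ and the operator $\cL$. Set
\[
Z=z+m,\qquad R=(|x|^2+Z^2)^{1/2},\qquad q=1-\frac ZR\geq\frac{|x|^2}{2R^2}.
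\]
We claim that for large $m$ we have
\begin{equation}\label{eq_potential}
|A|^2\leq\frac{H^2}m\leq\frac4z+\frac{16q}m.
\end{equation}
The first inequality follows from \eqref{eq_pinching}. The second one follows from $H\leq1$ if $z\leq m$ or $|x|\geq Z$. In the remaining case we have $R^2\leq8z^2$, so $|x|^2\leq16qz^2$. Since $H\leq|X|/z$, and $r^2\leq4mz$ by \eqref{eq_pinching}, this proves \eqref{eq_potential}.

For a constant $N\geq2$, consider the weight
\[
B=z^{3/2}Z^{-1/2}(1+|y|^2)^Ne^{(R-Z)/8}.
\]
We have $\log B=\Phi+\frac18(R-Z)$, where $\Phi=N\log(z+|x|^2)-(N-\frac32)\log z-\frac12\log Z$. Using $\cD z=1$, $\cD|x|^2\leq2k$ and $|\nabla z|^2\leq2z/m$, we get
\[
z\big(\cD\Phi+2|\nabla\Phi|^2\big)\leq-N+\frac32+CN^2\Big(\frac1{1+|y|^2}+\frac1m\Big),
\]
where $C$ depends only on $k$. Moreover, as a function of $(x,z)$, the function $R-Z$ is convex, with $z$-derivative $-q$, Laplacian $k/R$ and squared gradient $2q$. So \eqref{eq_D} gives
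\[
\tfrac18\cD(R-Z)+\tfrac2{64}|\nabla(R-Z)|^2\leq-\frac q{16}+\frac k{8z}.
\]
Adding these estimates and \eqref{eq_potential}, for large $m$ we obtain
\[
\frac{z\,\cL B}B\leq-N+k+6+CN^2\Big(\frac1{1+|y|^2}+\frac1m\Big).
\]
We fix $N=k+7$. Then there is $\ell_k$ such that $\cL B<0$ in $\{z>0,\ |y|\geq\ell_k\}$ for all large $m$. By \eqref{eq_wj}, we can normalize such that $|u|\leq B$, with equality at a point $p_j$ of height $h=h_j>0$. By the maximum principle, $|y|<\ell_k$ at $p_j$.

By \eqref{eq_pinching} we have $\phi(x,0)\leq|x|^2/2m$. So we can view $u$ as a function of $(x,z)$ on $\{|x|^2<2mz\}$. These sets exhaust $\R^k\times(0,\infty)$. Consider the rescaled functions
\[
U(x,z)=h^{-3/2}(h+m)^{1/2}\,u(\sqrt h\,x,hz).
\]
They satisfy $|U(x_j,1)|\geq1$ for some $|x_j|\leq\ell_k$. Since $R-Z\leq|y|^2/2$, they also satisfy
\begin{equation}\label{eq_Ubound}
|U|\leq z^{3/2}\Big(\frac{h+m}{hz+m}\Big)^{1/2}(1+|y|^2)^Ne^{|y|^2/16}.
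\end{equation}
By \eqref{eq_D} they solve
\begin{equation}\label{eq_U}
U_z+(\delta_{ab}-\nu_a\nu_b)U_{ab}-\frac{2H\nu_a}{\sqrt h}U_{az}+\frac{1-H^2}hU_{zz}+h|A|^2U=0.
\end{equation}
Let us compute the coefficients for $(x,z)$ in a compact subset of $\R^k\times(0,\infty)$. By \eqref{eq_pinching}, at the corresponding points of the translator we have $r^2=(2+o(1))mhz$, hence $\phi_r^2=(2+o(1))hz/m$. We also have $|D_x\phi|^2=O(h/m^2)=o(\phi_r^2)$ and $|A|^2=(1+o(1))H^2/m$. Therefore,
\[
\frac{1-H^2}h=\frac{(2+o(1))z}{m+2hz},\qquad|\nu_x|^2=o(1-H^2),\qquad h|A|^2=\frac{(1+o(1))h}{m+2hz}.
\]
Set $\delta=(h+m)^{-1/2}$, so $\delta\to0$. In \eqref{eq_U}, the coefficient of $U_{zz}$ is comparable to $\delta^2$, and the coefficient of $U_{az}$ is $o(\delta)$. As in \cite{CHH2}, we now add a redundant variable. The functions $(x,\zeta,t)\mapsto U(x,\delta\zeta-t)$ solve locally uniformly parabolic equations with bounded coefficients. So by the Krylov-Safonov estimate \cite{Lieberman}, the functions $U$ are locally uniformly H\"older continuous.

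We can thus assume that they converge locally uniformly to some $U_\infty\neq0$, and that $h/(h+m)\to\theta\in[0,1]$. Passing to the limit in \eqref{eq_U}, we see that $U_\infty$ is a viscosity solution, hence a smooth solution, of
\[
\partial_zU_\infty+\Delta_xU_\infty+\frac\theta{1-\theta+2\theta z}\,U_\infty=0.
\]
By \eqref{eq_Ubound}, the function $V=(1-\theta+2\theta z)^{1/2}U_\infty$ satisfies the assumptions of Lemma \ref{lem_caloric} (no cubic growth). This contradiction proves the proposition.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm_tip}]
The scalar matrices in $\cK_{k,m}$ form the segment $\Sigma=\{tI:0<t<1/n\}$. By Proposition \ref{prop_scalar} (scalar case), they are regular values, and $\kappa^{-1}(\Sigma)$ is the set of $\mathrm O(k)$-invariant elements of $\cS_{k,m}$. By Theorem \ref{thm_BL}(b), this set is the open arc $\{\sQ=\lambda I:\lambda>0\}$. On this arc $\kappa$ is locally injective, hence strictly monotone. By Corollary \ref{cor_proper} (properness), it maps the arc onto $\Sigma$. So each point of $\Sigma$ has exactly one preimage.

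The manifolds $\cS_{k,m}$ and $\cK_{k,m}$ are contractible, and $\kappa$ is proper. Hence, $\kappa$ has degree $\pm1$ and is surjective. Its Jacobian is analytic and not identically zero, so the critical set is a nowhere dense analytic subset.

By properness, the set of regular values is open, and over it $\kappa$ is a finite covering. Let $\cU$ be the component of this set that contains $\Sigma$. Over $\cU$ the covering has one sheet, so it is an analytic diffeomorphism. By Proposition \ref{prop_small} (small case), the convex set $\{K\in\cK_{k,m}:K<\eps_kI\}$ consists of regular values. It meets $\Sigma$, so it is contained in $\cU$. Finally, if $k=1$ or $m\geq1/\eps_k$, then (i) or (ii) gives $\cU=\cK_{k,m}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_unique}]
Both solutions split off the kernel of their common Hessian, so we may assume that they are strictly convex. By Theorem \ref{thm_BL}(a) and Proposition \ref{prop_pinching} (pinching), they both equal the bowl if $k=0$. If $k\geq1$, then they lie in the same space $\cS_{k,m}$ after a common rotation, and the assertion follows from Theorem \ref{thm_tip} (tip curvature map).
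\end{proof}

\end{document}
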